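\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}
\newcommand{\op}[1]{\mathrm{#1}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\title{Pinwheel Scheduling is Strongly PSPACE-Complete,\\ and EXPSPACE-Complete in Compact Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

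\begin{document}
\maketitle

\begin{abstract}
Pinwheel Scheduling asks whether $n$ unit jobs can share one machine forever so that job $i$ runs at least once in any $d_i$ consecutive slots. Fotakis et al.\ recently proved it $\PSPACE$-complete by a reduction with exponentially large deadlines. They left open the complexity for unary deadlines, whether the compact encoding with binary multiplicities is in $\PSPACE$, and whether the hardness extends to Pinwheel Covering.

We answer all three questions. Pinwheel Scheduling is $\PSPACE$-complete even when every deadline is $O(n)$. In the compact encoding it is $\EXPSPACE$-complete, already for a fixed list of jobs together with $p$ jobs of one further deadline. Both statements also hold for Pinwheel Covering. The proof builds a finite controller from a constant number of jobs, and uses many jobs with equal deadlines as a delay line that holds the controller's memory.
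\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of Pinwheel Scheduling is a list of positive integers $d_1,\dots,d_n$. A single machine serves one job per time slot, and it must serve job $i$ in every stretch of $d_i$ slots, forever. The model was proposed by Holte, Mok, Rosier, Tulchinsky, and Varvel for a ground station that listens to several satellites~\cite{holte89}. Its dual, Pinwheel Covering, requires that every slot be used and that job $i$ occur at most once in every stretch of $d_i$ slots~\cite{ks20,kkk25}.

Many scheduling instances are decided by their \emph{density} $\rho=\sum_i1/d_i$. They are infeasible if $\rho>1$, and by a theorem of Kawamura they are feasible if $\rho\le5/6$~\cite{kawamura24}. The difficulty of the other instances may depend on how they are written down. The jobs can be listed one by one, with deadlines in \emph{unary} or in \emph{binary}. In the \emph{compact} encoding, each distinct deadline is given once, together with its multiplicity, both in binary.

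\paragraph{Complexity status.}
For explicit lists, both problems are in $\PSPACE$~\cite{holte89,kl25}. Kleinberg and Mishra proved them $\NP$-hard for binary deadlines~\cite{km26}, and Kobayashi, Lin, and Swernofsky did so for unary deadlines~\cite{kls26}. Fotakis, Kanellopoulos, Mitropoulos, Pagourtzis, Papadimitriou, Pergaminelis, and Tolias then showed that Pinwheel Scheduling with binary deadlines is $\PSPACE$-complete~\cite{source}. Their deadlines are exponentially large, and they list $\PSPACE$-hardness for unary input as open. They also leave open whether the compact version belongs to $\PSPACE$ and whether their arguments carry over to covering.

\paragraph{Our results.}
We determine the complexity of both problems in all three encodings. Completeness is always under polynomial-time many-one reductions.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that Pinwheel Scheduling and Pinwheel Covering are $\PSPACE$-complete on instances with $n$ explicitly listed jobs and all deadlines at most $cn$. In particular, both are $\PSPACE$-complete with unary deadlines.
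\end{theorem}

The bound is optimal up to the value of $c$. If all deadlines are at most $n$, then round robin solves the covering problem, and the scheduling problem is feasible exactly when all deadlines equal $n$.

\begin{theorem}\label{thm:compact}
Pinwheel Scheduling and Pinwheel Covering are $\EXPSPACE$-complete in the compact encoding. More precisely, for each of them there are a fixed list $I$ of deadlines and fixed integers $\alpha,\beta$ for which the following problem is $\EXPSPACE$-complete: given $p\ge1$ in binary, is $I$ together with $p$ jobs of deadline $\alpha p+\beta$ feasible?
\end{theorem}

Thus a bounded number of distinct deadlines does not make either problem easy.

\begin{corollary}\label{cor:few}
Neither compact problem belongs to $\PSPACE$. Moreover, there is a constant $c'$ such that, for unary input with at most $c'$ distinct deadlines, neither problem is in $\mathsf P$ unless $\mathsf{EXP}=\EXPSPACE$, and neither is in $\NP$ unless $\mathsf{NEXP}=\EXPSPACE$.
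\end{corollary}

As in~\cite{source}, the hardness persists arbitrarily close to density one.

\begin{corollary}\label{cor:near}
For every fixed rational $\eta>0$, the scheduling statements of Theorems~\ref{thm:main} and~\ref{thm:compact} hold on instances with $1-\eta<\rho<1$, with $c,I,\alpha,\beta$ depending on $\eta$.
\end{corollary}

The constants in these statements are very large, and we have not tried to reduce them.

\subsection{A note on where the memory is stored}

We use the \emph{Daily Scheduling} model of~\cite{source}. Time consists of days of $w$ hours. A job returns after exactly $b_i$ days, and its hour may increase by at most $\delta_i$ from one visit to the next. In~\cite{source} every stored bit has hours of its own, so $w$ grows with the input. Each hour is identified by a prime, and the periods of the jobs that move among the hours contain a product of polynomially many such primes. This makes the numbers exponential.

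We keep $w$ constant and store the bits along the time axis. Suppose that $p$ jobs of period $p$ take turns, one per day. Their ascent bounds tie the hour used on day $t+p$ to the hour used on day $t$, and they impose nothing between neighbouring days. These jobs form a delay line that holds $\Theta(p)$ bits. Its period is only $p$, which leads to Theorem~\ref{thm:main}. Its compact description has $O(\log p)$ bits, which leads to Theorem~\ref{thm:compact}.

\subsection{Technical overview}

Both theorems come from one chain of reductions:
\[
\boxed{\text{Machine}}\to\boxed{\text{Delay SAT}}\to
\boxed{\begin{array}{@{}c@{}}\text{Daily Scheduling}\\ \text{with Breaks}\end{array}}\to
\boxed{\begin{array}{@{}c@{}}\text{Daily}\\ \text{Scheduling}\end{array}}\to\boxed{\text{Pinwheel}}
\]

\paragraph{Step 1: a fixed formula with delays (Section~\ref{sec:sat}).}
Delay SAT asks for a two-sided sequence of assignments that satisfy a fixed formula and fixed two-literal clauses between distant assignments. The input consists of the distances alone. One long distance $m$ provides a tape of $m$ cells. A set $E$ of further distances acts as a read-only input.

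\paragraph{Step 2: a fixed calendar (Section~\ref{sec:calendar}).}
A calendar of available hours makes a constant number of jobs evaluate the formula. These jobs leave exactly one available hour vacant per day, and the delay lines must use it. The controller writes to a delay line and reads from it by moving this vacancy by one hour.

\paragraph{Step 3: removing the breaks (Section~\ref{sec:frame}).}
A fixed list of jobs enforces the calendar. The construction of~\cite{source} controls the moving jobs on a finite window, and its periods grow with the length of that window. We need control at all times with constant periods. We obtain it from \emph{blockers}, families of jobs that can only occupy whole days. They close all odd days but one residue class, which forces all jobs of the computation into a common class of days.

\paragraph{Step 4: from days to deadlines (Section~\ref{sec:pinwheel}).}
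The last reduction of~\cite{source} uses exponentially long days and an averaging argument. We show that a day length depending only on $w$ suffices. Once most of the work is done by jobs that cannot ascend, any drift of the days costs these jobs more than the others can gain from it. The argument treats scheduling and covering together.

\subsection{Related work}

\paragraph{The binary hardness proof.}
Our closest predecessor is~\cite{source}, and we reuse several of its ideas. They are the two daily models, deadlines of the form $Tb+\delta$, storing a bit in the order of two jobs, labelling hours by primes, ordering rows by a climbing job, and the saturation argument in Lemma~\ref{lem:private}. Our blockers extend its five-cycle test to longer odd cycles. They are exact multiple covers of $\Z$ that cannot be split, and such covers are known in number theory~\cite{zhang91}. We prove every property of these devices that we use.

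\paragraph{Periodic and translation-invariant problems.}
Orlin showed that periodic satisfiability is $\PSPACE$-complete~\cite{orlin81}. With offsets written in binary it becomes $\EXPSPACE$-complete; see Marathe, Hunt, Rosenkrantz, and Stearns~\cite{mhrs98}. Gottesman and Irani proved hardness for a fixed set of tiles when the only input is the size of the grid~\cite{gi09}. Step~1 combines these themes. In particular, forcing a border by an odd circumference and then spacing the borders equally follows their treatment of the torus.

\paragraph{Few distinct deadlines and approximation.}
Scheduling instances with two distinct deadlines are feasible whenever $\rho\le1$~\cite{holte92}. The finite variants in which each job runs twice have randomized polynomial algorithms for any constant number of distinct deadlines~\cite{kmpt26,kan26}. Corollary~\ref{cor:few} indicates that the perpetual problems behave differently. Kleinberg and Mishra give an approximation scheme for Pinwheel Scheduling with relaxed deadlines~\cite{km26}. Table~\ref{tbl:results} compares our bounds with the earlier ones.

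\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Problem & Encoding & Best previous lower bound & This paper\\
\midrule
Scheduling & unary & $\NP$-hard~\cite{kls26} & $\PSPACE$-complete\\
Scheduling & binary & $\PSPACE$-hard~\cite{source} & hard with deadlines $O(n)$\\
Scheduling & compact & $\PSPACE$-hard~\cite{source} & $\EXPSPACE$-complete\\
Covering & unary or binary & $\NP$-hard~\cite{km26,kls26} & $\PSPACE$-complete\\
Covering & compact & $\NP$-hard~\cite{km26} & $\EXPSPACE$-complete\\
\bottomrule
\end{tabular}
\caption{The two pinwheel problems in the three encodings.}\label{tbl:results}
\end{table}

\subsection{Organization}
The problems are defined in Section~\ref{sec:prelim}. Sections~\ref{sec:sat}--\ref{sec:pinwheel} carry out the four steps, and Section~\ref{sec:main} combines them. Appendix~\ref{app:notation} lists the parameters in the order in which they are chosen.

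\section{Preliminaries}\label{sec:prelim}

We write $[a]_b=a+b\Z$ and call this set a \emph{class modulo $b$}. By the Chinese remainder theorem (CRT), $[a]_b$ and $[a']_{b'}$ meet exactly when $a\equiv a'\pmod{\gcd(b,b')}$. We use three standard facts about primes. There is a prime in $(x,2x]$ for every $x\ge1$. The product of the primes up to $x$ is at most $4^x$. For fixed coprime $a,b$, the class $[a]_b$ contains $\Omega(x/\log x)$ primes in $(x,2x]$ as $x\to\infty$~\cite{davenport}.

\subsection{Pinwheel Scheduling and Covering}

A \emph{schedule} for deadlines $d_1,\dots,d_n$ is a map from $\Z$ to the jobs $1,\dots,n$. It is feasible for Pinwheel Scheduling if any $d_i$ consecutive slots contain job $i$ at least once, for every $i$. It is feasible for Pinwheel Covering if they contain job $i$ at most once. Allowing idle slots would not change the scheduling problem, since they can be filled arbitrarily.

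\begin{proposition}[\cite{holte89,kl25}]\label{prop:space}
For explicit lists, both problems are in $\PSPACE$, and every feasible instance has a periodic feasible schedule.
\end{proposition}
\begin{proof}
Record for each job $i$ the time since its last occurrence, truncated at $d_i$. A feasible schedule is a two-sided walk in a finite graph on these vectors. Such a walk exists exactly when the graph has a cycle, and a cycle can be guessed in polynomial space.
\end{proof}

\subsection{Daily Scheduling}

\begin{definition}[\cite{source}]
An instance of \emph{Daily Scheduling} has a width $w$ and jobs with \emph{periods} $b_i\ge1$ and \emph{ascent bounds} $\delta_i\ge0$. A feasible schedule makes each job $i$ \emph{due} on one class of days modulo $b_i$, and gives it an hour $y_i(t)\in\{0,\dots,w-1\}$ on each such day $t$. Jobs due on the same day get different hours, and $y_i(t+b_i)-y_i(t)\le\delta_i$.

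In \emph{Daily Scheduling with Breaks} there is also a \emph{calendar} of \emph{rows} $S_0,\dots,S_{M-1}\subseteq\{0,\dots,w-1\}$, and only the hours of $S_{t\bmod M}$ may be used on day $t$.
\end{definition}

Unlike~\cite{source}, we do not require the periods to divide $M$. The \emph{rate} of job $i$ is $1/b_i$. An instance without breaks is \emph{saturated} if its total rate is $w$. A job is \emph{rigid} if $\delta_i=0$ and \emph{free} if $\delta_i=w$. The \emph{load} of a set of jobs is the function that counts its members due on each day.

\begin{lemma}\label{lem:basic}
A feasible instance without breaks has a periodic feasible schedule, and in such a schedule each rigid job keeps one hour. The \emph{mirror image} of a feasible schedule under $(t,y)\mapsto(-t,w-1-y)$ is feasible.
\end{lemma}
\begin{proof}
Choose two days that are congruent modulo all periods and before which every job had the same last hour, and repeat the days between them. A periodic nonincreasing sequence of hours is constant. Mirroring reverses both the order of two visits and the order of their hours, so it preserves ascents.
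\end{proof}

\begin{lemma}\label{lem:private}
Consider a feasible schedule of a saturated instance and a set of jobs whose load $f$ has period $pQ$. If $p$ is coprime to the period of every job outside the set, then $f$ has period $Q$.
\end{lemma}
\begin{proof}
The total load is periodic, is at most $w$, and has average $w$, so it equals $w$. Hence $f$ also has period $L'$, the least common multiple of the periods outside the set. It therefore has period $\gcd(pQ,L')$, which divides $Q$.
\end{proof}

\subsection{Delay SAT}

\begin{definition}
A \emph{template} consists of a CNF formula $F$ on a variable set $V$ and three nonempty sets $\Lambda_0,\Lambda_1,\Lambda_2$ of \emph{links}, with $|\Lambda_2|=1$. A link is an ordered pair of literals over $V$.

For a fixed template, an instance of \emph{Delay SAT} is a pair $(m,E)$, where $m\ge1$ and $E$ is a nonempty set of $N$ positive integers. A \emph{run} consists of a surjection $e_2\colon\Z\to E$ of period $N$ and assignments $(X_q)_{q\in\Z}$ satisfying $F$. With $e_0(q)=1$ and $e_1(q)=m$, we require
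\begin{equation}\label{eq:link}
X_q\models a\quad\text{or}\quad X_{q-e_j(q)}\models b
\qquad\text{for all } q\in\Z,\ j\in\{0,1,2\},\ (a,b)\in\Lambda_j .
\end{equation}
The question is whether a run exists.
\end{definition}

The run chooses the cyclic order $e_2$ of the delays, because a schedule will choose the phases of the delay lines. The later reductions need an arithmetic condition on the delays.

\begin{definition}
Let $u\ge5$ be coprime to $6$, let $\mu=u^2-1$, and let $K\ge1$. The pair $(m,E)$ is \emph{$(u,K)$-admissible} if $N$ divides $\mu e+u$ for every $e\in E$, and the $N+3$ numbers
\[
K,\qquad \mu m+u,\qquad N,\qquad (\mu e+u)/N\quad(e\in E)
\]
are pairwise coprime.
\end{definition}

Throughout, $u$ and $\mu$ are of this form. Note that $6\mid\mu$ and $\gcd(u,\mu)=1$. Hence every number $\mu e+u$ is odd, and each of its divisors is coprime to $\mu$.

\section{From space-bounded machines to Delay SAT}\label{sec:sat}

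\begin{theorem}\label{thm:sat}
There are templates $\mathcal T_1,\mathcal T_2$ such that the following hold for all fixed $u$ and $K$.
\begin{enumerate}[label=(\alph*)]
\item Delay SAT for $\mathcal T_1$ is $\PSPACE$-hard on $(u,K)$-admissible pairs with $\max E<m$, where $m$ is written in unary.
\item For some constant $e$, Delay SAT for $\mathcal T_2$ is $\EXPSPACE$-hard on $(u,K)$-admissible pairs $(m,\{e\})$, where $m$ is written in binary.
\end{enumerate}
\end{theorem}

The order of the quantifiers matters, because $u$ and $K$ will later be computed from the template.

\subsection{Simulating a machine}

A \emph{query machine} is a nondeterministic one-tape Turing machine with a distinguished query state. It starts on a blank tape with cells $0,\dots,s-1$. It can detect the ends of the tape and cannot pass them. It \emph{accepts $(s,E)$} if it has an accepting computation in which every step out of the query state is taken with the head on a cell whose number lies in $E$.

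\begin{lemma}\label{lem:machine}
For every query machine $\mathcal A$ there is a template with the following property. Let $m$ be odd, and let $E\subseteq\{1,\dots,m-1\}$ be nonempty with $\gcd(|E|,m)=1$.
\begin{enumerate}[label=(\alph*)]
\item If $\mathcal A$ accepts $(m,E)$, then $(m,E)$ has a run.
\item If $(m,E)$ has a run, then $\mathcal A$ accepts $(m,E)$, or it accepts $(s,\Z)$ for a divisor $s<m$ of $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{The template.} The links $(\neg x',x)$ and $(x',\neg x)$ in $\Lambda_j$ make $x'$ at position $q$ a copy of $x$ at position $q-e_j(q)$. Using $\Lambda_0$ and $\Lambda_1$, a template can therefore describe a two-sided word $(z_q)$ over any fixed alphabet, subject to any fixed condition on $(z_{q-m},z_{q-1},z_q)$.

Write the configurations of $\mathcal A$ as words over an alphabet $\Gamma$, one letter per cell, and let $g=2|\Gamma|$. The symbol $z_q$ holds a letter of $\Gamma$, a digit in base $g$, and four bits \emph{start}, \emph{parity}, \emph{mark}, and \emph{ask}. We require:
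\begin{enumerate}[label=(\roman*)]
\item Positions $q$ and $q-m$ have the same start bit and the same parity bit. The parity bits at $q-1$ and $q$ differ unless $q$ is a start.
\item If $q$ is a start, then the mark bits at $q-1$ and $q$ agree.
\end{enumerate}
Since $m$ is odd, (i) forces a start among any $m$ consecutive positions. The starts cut $\Z$ into \emph{segments}, each beginning at a start. The translate of a segment by $m$ is again a segment, its \emph{successor}. We further require:
\begin{enumerate}[label=(\roman*),start=3]
\item Each segment has exactly one mark. In the successor, the mark is one cell further to the right, cyclically.
\item The digits of a segment of length $s$ form a counter. In the successor, the counter is larger by one modulo $g^s$.
\item If the successor has counter zero, then the segment holds an accepting configuration and the successor holds the initial one. Otherwise the successor holds the same configuration or one that follows by a step of $\mathcal A$. A step out of the query state is allowed only if the segment has its ask bit set at the head.
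\end{enumerate}
A finite automaton that reads a segment and its successor in parallel can check (iii)--(v). We add its state to $z_q$, restart it at each start, and require it to accept at the end of each segment. All conditions now have the permitted form. The link of $\Lambda_2$ is $(\neg\text{ask},\text{start})$.

(a) Fix any $e_2$. Let segment $i$ be $\{im,\dots,im+m-1\}$, with its mark in cell $i\bmod m$ and counter $i\bmod g^m$. Give each cell the parity of its number. Then (i)--(iv) hold. In each cycle of the counter, follow a shortest accepting computation and then repeat its last configuration. When the machine is in the query state on a cell $c\in E$, repeat the configuration until a segment $i$ with $e_2(im+c)=c$ is reached. Set the ask bit at $im+c$, which satisfies the link, and take the step. Such an $i$ occurs among any $N$ consecutive segments, because $\gcd(N,m)=1$. The computation needs fewer than $N|\Gamma|^m\le g^m$ transitions between segments, so it fits into the cycle.

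(b) Let two adjacent segments of lengths $s,s'$ meet at the start $q$. By (iii), the integers $i$ with a mark at $q-1+im$ form a class modulo $s$, and those with a mark at $q+im$ form a class modulo $s'$. By (ii) these classes coincide, so $s=s'$. Hence all segments have one length $s$, and $s\mid m$. One cycle of the counter along a chain of successors shows that $\mathcal A$ accepts $(s,\Z)$. Suppose that $s=m$. If the ask bit is set at a position $q$ in cell $c$ of its segment, then $q-e_2(q)$ is a start. So $c\equiv e_2(q)\pmod m$, and $c=e_2(q)\in E$. Thus $\mathcal A$ accepts $(m,E)$.
\end{proof}

\subsection{Encoding the input in the delays}

Call an integer $y$ \emph{good} for a prime $r$ if $r$ divides neither $y$ nor $\mu y+u$. Every prime has a good residue. If $r\mid\mu$, take $y=1$. Otherwise $r\ge5$, and only two residues are excluded. Both machines below reject if $s=1$ or if they run out of tape.

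\begin{proof}[Proof of Theorem~\ref{thm:sat}(a)]
By padding, there is a $\PSPACE$-complete language $\mathcal L\subseteq\{0,1\}^*$ that is decidable in linear space. On $s$ cells, the machine computes the following numbers:
\begin{itemize}
\item $h=\lfloor\log_2s\rfloor$, the exponent $u$ of the largest power of two dividing $h$, and $\mu=u^2-1$; it rejects unless $u\ge5$ and $\gcd(u,6)=1$;
\item the least prime $N>2^{\lfloor h/5\rfloor}$;
\item the first $2N$ primes $p_1<\dots<p_{2N}$ above $N^2$ with $Np_i\equiv u\pmod\mu$, and the integers $c_i=(Np_i-u)/\mu$.
\end{itemize}
It guesses $y\in\{0,1\}^N$ and queries the cells $c_{2i-y_i}$ for $i=1,\dots,N$. It accepts if $y=x10\cdots0$ with $x\in\mathcal L$. This machine reads $u$ from the length of its tape, so it does not depend on $u$ or $K$. Let $\mathcal T_1$ be its template.

Now fix $u,K$, and let $x$ have length $n$. Let $h$ be the least odd multiple of $2^u$ with $2^{\lfloor h/5\rfloor}>\max(n,n_0)$, where $n_0$ is a sufficiently large constant depending on $u,K$. Then $2^h=O(n^5)$. Define $N,p_i,c_i$ as above, so $N=\Theta(2^{h/5})$. For large $n_0$ we have $N>\max(K,\mu)$ and $p_{2N}\le2N^2$, and hence $0<c_i\le2N^3<2^h$. Pad $x$ to $y=x10\cdots0$ of length $N$, and put
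\[
E=\{c_{2i-y_i}:1\le i\le N\}.
\]

It remains to choose $m$. There are $\Omega(2^h/h)$ primes $m\in(2^h,2^{h+1})$ that are good for all prime factors of $K$. The number of integers $m$ in this interval for which $N$ or some $p_i$ divides $\mu m+u$ is at most
\[
(2^h/N+1)+2N(2^h/N^2+1)=O(2^{4h/5}).
\]
So some prime $m$ in the interval makes $(m,E)$ admissible, and exhaustive search finds it in polynomial time.

On $m$ cells the machine recovers the same $h,u,N,c_i$, and it needs only $O(N\log N)$ cells of workspace. The only guess whose queries all lie in $E$ is $y$. Hence it accepts $(m,E)$ exactly when $x\in\mathcal L$. Since $m$ is a prime larger than $N$, Lemma~\ref{lem:machine} shows that this is equivalent to the existence of a run.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sat}(b)]
Let $\mathcal L$ be an $\EXPSPACE$-complete language that is decidable in space $O(2^n)$. The machine makes no queries. It computes the least prime factor $r$ of $s$. It accepts if $s$ has exactly $3r$ binary digits and the leading $r$ digits are $1x10\cdots0$ with $x\in\mathcal L$. Let $\mathcal T_2$ be its template.

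Fix $u,K$ and a positive integer $e$ that is good for all prime factors of $K$. Given $x$ of length $n$, let $r$ be the least prime above $\max(n+2,K(\mu e+u),n_0)$, for a large constant $n_0$. Let $m$ have $3r$ binary digits, of which the leading $r$ are $1x10\cdots0$. Choose the other $2r$ digits so that $r\mid m$ and $m$ is good for every prime below $r$. This is possible, in polynomial time, by the CRT, because the product of the primes up to $r$ is at most $4^r$.

Then $(m,\{e\})$ is admissible, $m$ is odd, $m>e$, and $r$ is the least prime factor of $m$. The tape is long enough to decide whether $x\in\mathcal L$. A divisor $s$ with $1<s<m$ has fewer than $3r$ digits and no prime factor below $r$, so the machine rejects it. By Lemma~\ref{lem:machine}, a run exists exactly when $x\in\mathcal L$.
\end{proof}

\section{From Delay SAT to Daily Scheduling with Breaks}\label{sec:calendar}

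We first describe the delay lines. Let $(m,E)$ be such that $N=|E|$ divides $\mu e+u$ for all $e\in E$. Put $E_0=\{1\}$, $E_1=\{m\}$, $E_2=E$, $N_j=|E_j|$, and $M=3\mu$. For $j=0,1,2$, \emph{lane $j$} has one \emph{bundle} for each $e\in E_j$. This bundle consists of
\begin{equation}\label{eq:bundle}
(\mu e+u)/N_j\ \text{ jobs of period }\ 3(\mu e+u)=Me+3u\ \text{ and ascent bound }\ 40+2j .
\end{equation}
A bundle has rate $1/(3N_j)$, and a lane has rate $1/3$. A schedule is \emph{regular} if the load of every bundle of lane $j$ is the indicator of a class modulo $3N_j$, and the load of every lane is the indicator of a class modulo $3$.

\begin{theorem}\label{thm:calendar}
For every template there are a number $u$, a calendar of period $M=3\mu$ and width $w_0\ge44$, and $k$ jobs of period one and ascent bound at most $4$, called \emph{tokens}, with the following properties. Every row has $k+1$ hours. For $(m,E)$ as above, let $\cM(m,E)$ consist of this calendar, the tokens, and the three lanes. Then $(m,E)$ has a run if and only if $\cM(m,E)$ has a regular feasible schedule.
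\end{theorem}

\subsection{Construction}

\paragraph{Tokens and tracks.}
Add a new variable $y$ to $V$, and number the variables $1,\dots,v$ with $y$ last. We call the ascent bound of a token its \emph{speed}. There are $k=2v+2$ tokens: $v$ \emph{data tokens} of speed $1$, another $v$ data tokens of speed $2$, and two \emph{probes} of speeds $3$ and $4$.

The $i$-th lowest hour of a row is its \emph{track $i$}. Let $z=30k$ and $w_0=z+24$. In the \emph{rest row}, track $i$ is at hour $30i$ for $i\le k$, and track $k+1$ is at hour $z+10$. The tokens are \emph{settled} on a rest row if they fill tracks $1,\dots,k$. On every day $t$ the tokens leave one available hour unused, the \emph{vacancy} $\nu(t)$.

\paragraph{Operations.}
The calendar is a sequence of operations. Each consists of the rows in Table~\ref{tbl:ops} followed by one rest row. Here $H_j=20+j$. The first row of $\op{Send}_j$ is its \emph{send row}. The row $(H_j,H_j+1)$ of $\op{Receive}_j$ is its \emph{receive row}.

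\begin{table}[ht]
\centering\small
\begin{tabularx}{\linewidth}{@{}lX@{}}
\toprule
Operation & Rows before the closing rest row\\
\midrule
$\op{Wait}$ & none\\
$\op{Lift}(i,s)$, $i\le k$, $s\le4$ & one row with track $i$ at $30i+s$\\
$\op{Mix}(i)$, $i<k$ & track $i$ at $30i+1,\ 30i+2,\ \dots,\ 30i+29$\\
$\op{Send}_j$ & tracks $(k,k+1)$ at $(-H_j,-H_j+1),\ \dots,\ (-3,-2),\ (-2,-1)$, relative to $z$\\
$\op{Receive}_j$ & tracks $(k,k+1)$ at $(1,2),\ (2,3),\ \dots,\ (H_j,H_j+1),\ (0,1)$, relative to $z$\\
\bottomrule
\end{tabularx}
\caption{The operations. Tracks that are not mentioned stay at their rest hours.}\label{tbl:ops}
\end{table}

\begin{lemma}\label{lem:ops}
Consider the tokens alone, and suppose that they are settled before an operation. If they get through it, they are settled afterwards, and only $\op{Mix}$ can change their order. The vacancy is on track $k+1$, except that it may be on track $k$ during $\op{Send}$ and $\op{Receive}$. Moreover:
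\begin{enumerate}[label=(\alph*)]
\item $\op{Lift}(i,s)$ can be passed exactly when the token on track $i$ has speed at least $s$.
\item $\op{Mix}(i)$ either preserves the order or exchanges the tokens on tracks $i$ and $i+1$. Both outcomes are possible.
\item Suppose that the top token has speed $1$. It can pass $\op{Send}_j$ and $\op{Receive}_j$, and then necessarily $\nu=z-H_j$ on the send row and $\nu=z+H_j+1$ on the receive row.
\item A top token of speed $2$ can pass with $\nu=z-H_j+1$ on the send row and $\nu=z+H_j$ on the receive row.
\end{enumerate}
\end{lemma}
\begin{proof}
Group tracks $i,i+1$ together in $\op{Mix}(i)$, and tracks $k,k+1$ in $\op{Send}$ and $\op{Receive}$. Let every other track be a group of its own. Moving to a higher group takes an ascent of at least $6$, which no token can make. All groups except the highest are full, so by induction from below no token moves to a lower group either. This gives (a). In $\op{Mix}(i)$ every token can follow its track, and the exchange in the last step needs an ascent of one. This gives (b).

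In the last step of $\op{Send}$ or $\op{Receive}$, hour $z+10$ is out of reach, so the top token ends at $z$. While the top two tracks climb, a token can follow either of them, but changing from the lower to the upper one needs speed $2$. The last step of $\op{Send}$ needs speed $2$ from the lower track and speed $1$ from the upper track. The first step of $\op{Receive}$ needs speed $1$ to the lower track and speed $2$ to the upper track. Statements (c) and (d) follow.
\end{proof}

\paragraph{Writing and checking.}
Between the following routines, the probes are on tracks $1,2$. The $a$-th variable $x$ owns tracks $2a+1$ and $2a+2$, which belong to the literals $\neg x$ and $x$ respectively. A literal is \emph{true} if the token on its track has speed $2$. In particular, $y$ is true exactly when the top token has speed $2$. Define
\[
\op{Write}(x)=\op{Mix}(2a+1),\ \op{Lift}(2a+1,2),\ \op{Mix}(2a+1).
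\]
It can be passed exactly when one of the two tokens of $x$ has speed $2$, and it can leave them in either order.

A probe can be forced to \emph{pass} an adjacent data token: mix their tracks, and then lift the former track of the data token by $3$. For a data token on track $i$ with the probes on tracks $i\pm1$, define
\begin{align*}
\op{Gate}(i)={}&\op{Mix}(i-1),\ \op{Lift}(i-1,2),\ \op{Mix}(i),\ \op{Lift}(i+1,2),\\
&\op{Mix}(i-1),\ \op{Lift}(i-1,3),\ \op{Lift}(i+1,3).
\end{align*}
For a clause $C$, the routine $\op{Check}(C)$ starts with $\op{Mix}(1),\op{Lift}(1,4)$ and ends with $\op{Lift}(2,4)$. In between, it does the following for each literal of $C$. By passes, the upper probe moves to just above the token of the literal, and then the lower probe moves to just below it. A gate is applied to these three tracks, and the passes are undone in reverse order.

\begin{lemma}\label{lem:check}
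$\op{Check}(C)$ can be passed exactly when $C$ has a true literal. It returns every data token to its track.
\end{lemma}
\begin{proof}
The last two lifts of a gate force its data token back to the middle track. If this token has speed $1$, then the lifts keep it there after each mix, so the probes keep their order. If it has speed $2$, then making all three exchanges is legal and exchanges the probes. Making no exchange is always legal. Finally, the first and last lifts of $\op{Check}(C)$ say precisely that the probes are exchanged an odd number of times in between.
\end{proof}

\paragraph{The calendar.}
One period of the calendar, called a \emph{round}, consists of:
\begin{enumerate}[label=(\arabic*)]
\item $\op{Lift}(1,3)$ and $\op{Lift}(2,3)$;
\item $\op{Write}(x)$ for every variable $x\ne y$, and then $\op{Check}(C)$ for every clause $C$ of $F$;
\item for every $j$ and every link $(a,b)\in\Lambda_j$, the sequence
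\[
\op{Write}(y),\ \op{Check}(\neg y\vee b),\ \op{Send}_j,\ \op{Write}(y),\ \op{Check}(\neg y\vee a),\ \op{Receive}_j,
\]
followed by $22$ waits.
\end{enumerate}
Take a large $u$ coprime to $6$. Insert at most two waits before each $\op{Send}_j$ so that the number of its send row is $j$ modulo $3$. Insert waits before each $\op{Receive}_j$ so that its receive row comes exactly $3u$ rows after the send row of the same link. The length is now $O(u)$. For large $u$ we can therefore append waits until it equals $M=3(u^2-1)$. Round $q$ consists of the days $Mq,\dots,Mq+M-1$.

By~\eqref{eq:bundle}, a job of the bundle for $e$ that is due on the send row of a link in round $q-e$ is next due on the receive row of that link in round $q$.

\subsection{Completeness}

\begin{lemma}\label{lem:cal-complete}
If $(m,E)$ has a run, then $\cM(m,E)$ has a regular feasible schedule.
\end{lemma}
\begin{proof}
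Give each variable one data token of each speed. In round $q$, write $X_q$. For each link $(a,b)$, give $y$ the value of $b$ before the send and the value of $a$ before the receive. All checks can be passed. Let a top token of speed $2$ move as in Lemma~\ref{lem:ops}(d).

Lane $j$ takes the vacancies on the days of $[j]_3$. Let $r$ be the receive row of the link in $\Lambda_2$. Since $\gcd(\mu,N)=1$, the days $Mq+r$ with $0\le q<N$ represent the $N$ classes modulo $3N$ inside $[2]_3$. Give the class of $Mq+r$ to the bundle for $e_2(q)$. In all three lanes, split the class of each bundle among its jobs. This schedule is regular.

Consider consecutive visits of a job of lane $j$ on days $t$ and $t'$, so $t'\equiv t+3u\pmod M$. If $t$ is outside every $\op{Send}$, then $\nu(t)\ge z$ and $\nu(t')\le z+23$. If $t$ is in a $\op{Send}$ but not on its send row, then $\nu(t)\ge z-21$. In that case $t'$ is at most $21$ rows after a receive row, so $\nu(t')\le z+10$. In both cases the ascent is below $40$.

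Otherwise $t$ is on the send row of a link $(a,b)\in\Lambda_j$. Then $t'$ is on its receive row in some round $q$, and $t$ lies in round $q-e_j(q)$. By~\eqref{eq:link}, the top token has speed $2$ on at least one of the two days. By Lemma~\ref{lem:ops}(c,d), the ascent is at most $2H_j=40+2j$.
\end{proof}

\subsection{Soundness}

\begin{lemma}\label{lem:cal-sound}
If $\cM(m,E)$ has a regular feasible schedule, then $(m,E)$ has a run.
\end{lemma}
\begin{proof}
In the last step of a $\op{Send}$, no token can reach hour $z+10$, whatever happened before. So the tokens are settled after each $\op{Send}$, and by Lemma~\ref{lem:ops} after every operation. Item (1) of the calendar shows that each round begins with the probes on tracks $1,2$. The order of the data tokens changes only in a write, and only between the two tokens of one variable. Hence each variable keeps the same two tokens forever. Its write shows that one of them has speed $2$. There are $v$ variables and $v$ tokens of speed $2$, so exactly one literal of each variable is true.

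Let $X_q$ be the assignment written in item (2) of round $q$. It is unchanged for the rest of the round, and it satisfies $F$ by Lemma~\ref{lem:check}.

There is one vacancy per day, so the lanes use three different classes modulo $3$. From a send row of a link in $\Lambda_j$ to a receive row of that link, the vacancy rises by at least $2H_j-1=39+2j$. Hence $[2]_3$ belongs to lane $2$, then $[1]_3$ belongs to lane $1$, and $[0]_3$ to lane $0$. Let $e_2(q)$ be the element of $E$ whose bundle is due on the receive row of the link of $\Lambda_2$ in round $q$. By regularity and $\gcd(\mu,N)=1$, the map $e_2$ is a surjection of period $N$.

Suppose that~\eqref{eq:link} fails for $(a,b)\in\Lambda_j$ and $q$. The checks force $y$ to be false at the send of this link in round $q-e_j(q)$ and at its receive in round $q$. By Lemma~\ref{lem:ops}(c), a job of lane $j$ then ascends by $2H_j+1=41+2j$, which exceeds its bound.
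\end{proof}

Lemmas~\ref{lem:cal-complete} and~\ref{lem:cal-sound} prove Theorem~\ref{thm:calendar}.

\section{From Daily Scheduling with Breaks to Daily Scheduling}\label{sec:frame}

\begin{theorem}\label{thm:frame}
Fix a calendar and tokens from Theorem~\ref{thm:calendar}. There are constants $w,B,\lambda,K$ and a fixed list of jobs, the \emph{frame}, with the following property. For a $(u,K)$-admissible pair $(m,E)$, let $\cU(m,E)$ be the instance of width $w$ without breaks that consists of the frame and of one \emph{computation job}
\[
\text{of period }Bb\text{ and ascent bound }\lambda\delta+2w_0
\]
for every job of $\cM(m,E)$ of period $b$ and ascent bound $\delta$. Then $\cU(m,E)$ is saturated and has ascent bounds at most $w$. It is feasible if and only if $\cM(m,E)$ has a regular feasible schedule.
\end{theorem}

We abbreviate the two instances to $\cM$ and $\cU$. We will use that $M$ is a multiple of $6$, that all periods of $\cM$ are odd, and that its ascent bounds are at most $w_0$.

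\subsection{The construction}

\paragraph{Rows and labels.}
Let
\[
P=2M,\qquad\lambda=2Pw_0,\qquad\xi(x)=4\lambda(x+w_0+2),\qquad w=\xi(w_0).
\]
Note that $\lambda w_0+2w_0\le w$. The \emph{row} of an even day $t$ is $r=(t/2)\bmod P$, and the \emph{half} of row $r$ is $\lfloor r/M\rfloor\in\{0,1\}$. The numbers $0,\dots,w-2$ are \emph{labels}. Label $\ell$ is intended for hour $\ell$, and it has a set $U_\ell$ of rows in which that hour should be usable.
\begin{itemize}
\item A \emph{reference label} $\ell<2P$ has $U_\ell=\{\ell\bmod P\}$.
\item For a \emph{main label} $\ell\ge2P$, an odd row $r$ is in $U_\ell$ if $\ell\equiv\lfloor r/M\rfloor\pmod2$. An even row $r$ is in $U_\ell$ if $\ell=\xi(x)+\lfloor r/M\rfloor$ for some $x\in S_{r/2}$.
\end{itemize}
Thus the even rows carry a stretched copy of the calendar. For every $\ell\ge2P-1$, the set $U_\ell$ lies in half $\ell\bmod2$ and contains the last row of that half.

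\paragraph{Primes.}
All primes chosen below are distinct, larger than $2w$, and congruent to $1$ modulo $2P$. Choose a prime $\pi_\ell$ for each label and one more prime $\sigma$. Put
\[
B=\sigma\prod_{\ell\text{ main}}\pi_\ell,\qquad L=2P\sigma\prod_{\ell}\pi_\ell .
\]
Then $B\equiv1\pmod{2P}$ and $6B\mid L$.

\paragraph{The frame.}
\begin{enumerate}[label=(\arabic*)]
\item The \emph{anchor} is a rigid job of period $2$.
\item Each label $\ell$ has $\pi_\ell-1$ rigid \emph{labelling jobs} of period $2\pi_\ell$, and $P-|U_\ell|$ rigid \emph{closing jobs} of period $2P\pi_\ell$.
\item A \emph{test} on a set $A$ of labels with \emph{stride} $g$ is one job of period $2g\sigma\prod_{\ell\in A}\pi_\ell$. There are fewer than $2w$ tests, of three kinds:
\begin{itemize}
\item for $0\le i\le P$, a \emph{staircase test} on $A_i=\{i,\dots,i+P-1\}$, with stride $1$ and ascent bound $1$;
\item for each main label $\ell$, a free \emph{row test} on $\{\ell\}\cup(\{0,\dots,P-1\}\setminus U_\ell)$, with stride $1$;
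\item for $2P-1\le\ell\le w-3$, an \emph{adjacency test} on $\{\ell,\ell+1\}$, with stride $M$ and ascent bound~$1$.
\end{itemize}
\item There are $B-1$ \emph{blockers}. Each has its own primes $q_i$, $i\in\Z/(2w+1)\Z$, with product $Q$. It consists of $2w+1$ free \emph{witnesses}, of periods $2Bq_iq_{i+1}$, and of $wQ-\sum_iQ/(q_iq_{i+1})$ free jobs of period $2BQ$. Its total rate is $w/(2B)$.
\item Free \emph{fillers} of period $L$ bring the total rate of $\cU$ up to $w$. Lemma~\ref{lem:place} shows that this is possible.
\end{enumerate}

Let $K$ be the product of $\mu+u$, $L$, and the primes of all blockers. The number $\mu+u$ is coprime to $2P=12\mu$ and smaller than all chosen primes. Together with admissibility, this gives:
\begin{equation}\label{eq:coprime}
\begin{gathered}
\text{the numbers $\mu+u$, $\mu m+u$, $N$, and $(\mu e+u)/N$ for $e\in E$ are pairwise}\\
\text{coprime, and they are coprime to $L$ and to the primes of the blockers.}
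\end{gathered}
\end{equation}

\begin{lemma}\label{lem:place}
The jobs of (1)--(3) can be feasibly placed on even days so that, on every even day divisible by $B$, each main hour $\ell$ whose set $U_\ell$ contains the row of that day is unused. The number of fillers is a nonnegative integer that does not depend on $(m,E)$.
\end{lemma}
\begin{proof}
Put the anchor at hour $w-1$. At hour $\ell$, the labelling jobs take the even days not divisible by $\pi_\ell$. The closing jobs take the other even days whose row is outside $U_\ell$.

Give the tests distinct nonzero residues modulo $\sigma$. A test on $A$ is due on the even days that have its residue and are divisible by $\pi_\ell$ for all $\ell\in A$. For an adjacency test we keep only the rows $M-1$ and $2M-1$. On each such day, exactly one $\ell\in A$ has the row in $U_\ell$, and the test uses hour $\ell$. Staircase and adjacency tests then never ascend by more than one. No two tests share a day, and no test is due on a multiple of $B$. This proves the first claim.

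It follows that (1)--(3) have total rate at most $w/2$. The blockers have rate $w/2-w/(2B)$, and the computation jobs have rate $(k+1)/B\le w/(2B)$. All three rates are multiples of $1/L$ and do not depend on $(m,E)$.
\end{proof}

\begin{lemma}\label{lem:blocker}
A blocker can be placed so that it fills all hours on the days of any given class modulo $2B$ and uses no other day. In every feasible schedule of $\cU$, each blocker is placed in this way.
\end{lemma}
\begin{proof}
Within the given class, make witness $i$ due on the days that are $0$ modulo $q_i$ and $1$ modulo $q_{i+1}$. Witnesses that are adjacent on the cycle $\Z/(2w+1)\Z$ are never due together, so at most $w$ witnesses are due on any day. The other jobs of the blocker are exactly as many as the hours that remain in a period of $2BQ$ days. All jobs are free, so this placement is feasible.

Conversely, the load $f$ of a blocker has period $2BQ$. By~\eqref{eq:coprime} and Lemma~\ref{lem:private}, it has period $2B$. Its values on the $2B$ classes add up to $w$. Let $W_c$ be the set of witnesses whose days lie in $[c]_{2B}$. By the CRT, pairwise nonadjacent members of $W_c$ are all due on some common day. So $f(c)$ is at least the independence number of $W_c$ in the cycle.

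If no $W_c$ is the whole cycle, then each induces a union of paths, and $f(c)\ge|W_c|/2$. Summing gives $w\ge(2w+1)/2$, which is false. So some $W_c$ is the whole cycle. Then $f(c)=w$, and $f$ vanishes on the other classes.
\end{proof}

\subsection{The structure forced by the frame}

Fix a periodic feasible schedule of $\cU$, translated so that the anchor is due on the even days.

\begin{lemma}\label{lem:sync}
The jobs of (1)--(3) are due only on even days. The days of all computation jobs lie in one class modulo $B$.
\end{lemma}
\begin{proof}
Blockers fill whole days, so they avoid the anchor and each other. They therefore fill $B-1$ of the $B$ odd classes modulo $2B$. Let $[a]_{2B}$ be the remaining one. Suppose that a job outside the blockers, of period $b$, is due on some odd day. Its odd days form a class modulo $\operatorname{lcm}(2,b)$ inside $[a]_{2B}$. Hence $B\mid b$, and all its days lie in $[a]_B$. No period in (1)--(3) is divisible by $B$, since each contains the primes of at most two main labels. Every computation job has an odd period, so it is due on some odd day.
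\end{proof}

Call an hour \emph{open} on an even day if no job of (1) or (2) uses it.

\begin{lemma}\label{lem:labels}
There are distinct hours $\phi(\ell)$, residues $\zeta_\ell$, and sets $U'_\ell$ of rows with $|U'_\ell|=|U_\ell|$ such that the following holds. The open hours on an even day $t$ of row $r$ are the hours $\phi(\ell)$ with $t\equiv\zeta_\ell\pmod{\pi_\ell}$ and $r\in U'_\ell$.
\end{lemma}
\begin{proof}
Two classes of even days with moduli $2p,2p'$ meet if $\gcd(p,p')=1$. Rigid jobs keep their hours. So the anchor and the $w-1$ families of labelling jobs use pairwise disjoint sets of hours. There are $w$ hours, so each family uses a single hour $\phi(\ell)$. It leaves there the even days of one class $[\zeta_\ell]_{\pi_\ell}$. By the same observation, the closing jobs of $\ell$ can only be at $\phi(\ell)$. Each takes one row of the remaining days, and these rows are distinct.
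\end{proof}

\begin{lemma}\label{lem:avoid}
Let $A$ be a set of labels, and consider a job whose period is coprime to $\pi_\ell$ for all $\ell\notin A$. It has $2P$ consecutive visits such that, on those that fall on even days, all open hours lie in $\phi(A)$.
\end{lemma}
\begin{proof}
By the CRT, some visit falls on a day that is $\zeta_\ell$ modulo $\pi_\ell$ for every $\ell\notin A$. Since $\pi_\ell>2P$, the next $2P$ visits avoid all these residues.
\end{proof}

\begin{lemma}\label{lem:layout}
After mirroring the schedule if necessary and translating it by an even number of days, we have $\phi(\ell)=\phi(0)+\ell$ and $U'_\ell=U_\ell$ for all labels $\ell$.
\end{lemma}
\begin{proof}
For each test, consider the visits given by Lemma~\ref{lem:avoid}. They use only hours of its own labels. All chosen primes are $1$ modulo $P$, so the row advances by the stride at each visit.

\emph{Staircase tests.} The test on $A_i$ meets all $P$ rows, so the $P$ singletons $U'_\ell$ with $\ell\in A_i$ are distinct. The test thus runs cyclically through the $P$ hours of $\phi(A_i)$. Start at the lowest one. Each of the next $P-1$ hours is new and exceeds its predecessor by at most one, so by induction it exceeds it by exactly one. Hence $\phi(A_i)$ is an interval, along which the row increases by one per hour.

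The intervals $\phi(A_i)$ and $\phi(A_{i+1})$ share exactly $P-1$ hours, so they differ by a shift of $\pm1$. As $\phi(A_i)\ne\phi(A_{i+2})$, all these shifts have the same sign. After mirroring we may assume that it is positive. For $i<P$, it follows that $\phi(i)=\min\phi(A_i)$ and $\phi(i+P)=\max\phi(A_{i+1})$. So $\phi(\ell)=\phi(0)+\ell$ for all reference labels. After an even translation, also $U'_\ell=\{\ell\bmod P\}$ for these labels.

\emph{Row tests.} In a row of $U_\ell$, none of the reference labels in the row test of $\ell$ is open, so the test uses $\phi(\ell)$. Hence $U_\ell\subseteq U'_\ell$, and the two sets have the same size.

\emph{Adjacency tests.} The test on $\{\ell,\ell+1\}$ alternates between the two halves, and hence between $\phi(\ell)$ and $\phi(\ell+1)$. Its ascent bound gives $|\phi(\ell+1)-\phi(\ell)|=1$. By induction $\phi(\ell)-1=\phi(\ell-1)$ is taken, so $\phi(\ell+1)=\phi(\ell)+1$.
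\end{proof}

\subsection{Soundness}

\begin{lemma}\label{lem:frame-sound}
If $\cU$ is feasible, then $\cM$ has a regular feasible schedule.
\end{lemma}
\begin{proof}
Take a periodic schedule normalized as in Lemma~\ref{lem:layout}. Let $[a]_B$ be the class of Lemma~\ref{lem:sync}, with a representative $a$ divisible by $2P$. Day $t$ of $\cM$ corresponds to the \emph{calendar day} $a+4Bt$, whose row is $2t\bmod P$. For odd $b$, a class modulo $Bb$ inside $[a]_B$ corresponds in this way to exactly one class of days $t$ modulo $b$. This defines the due days of the jobs of $\cM$.

Consider a job $(b,\delta)$ of $\cM$. Every fourth visit of its computation job is on a calendar day. Between two such visits it ascends by at most
\begin{equation}\label{eq:four}
4\lambda\delta+8w_0<4\lambda(\delta+1)-1 .
\end{equation}
On the calendar day $a+4Bt$ it uses an open hour. The label of this hour is a reference label, or it is $\xi(x)$ or $\xi(x)+1$ with $x\in S_{t\bmod M}$.

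We exclude reference labels. By~\eqref{eq:coprime}, the period $Bb$ is coprime to their primes. By Lemma~\ref{lem:avoid}, the job uses a main label on some calendar day, and by periodicity on arbitrarily late ones. If it ever used a reference label on a calendar day, it would have to rise from a reference label to a label of at least $\xi(0)$ between two consecutive calendar visits. That ascent exceeds $4\lambda(w_0+1)$, contrary to~\eqref{eq:four}.

So each calendar visit determines an hour $x\in S_{t\bmod M}$, which we give to the job of $\cM$. On a fixed day $x$ determines the label, so different jobs get different hours. If $x,x'$ are the hours of consecutive visits, then $4\lambda(x'-x)-1\le4\lambda\delta+8w_0$, and~\eqref{eq:four} gives $x'-x\le\delta$. The schedule of $\cM$ is feasible.

It remains to prove regularity. In $\cU$, a bundle of lane $j$ consists of $p=(\mu e+u)/N_j$ jobs of period $p\cdot3BN_j$. By~\eqref{eq:coprime} and Lemma~\ref{lem:private}, its load has period $3BN_j$. Its average is $1/(3BN_j)$, so it is the indicator of one class. The load of the whole lane now has period $N_j\cdot3B$. By the same lemma it has period $3B$, so it is the indicator of one class modulo $3B$. Since $3N_j$ is odd, these classes correspond to classes modulo $3N_j$ and $3$ in $\cM$.
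\end{proof}

\subsection{Completeness}

\begin{lemma}\label{lem:frame-complete}
If $\cM$ has a regular feasible schedule, then $\cU$ is feasible.
\end{lemma}
\begin{proof}
Place (1)--(3) as in Lemma~\ref{lem:place}, and put the blockers on the odd classes modulo $2B$ other than $[B]_{2B}$.

Let a job $(b,\delta)$ of $\cM$ use hour $x$ on day $t$ and hour $x'$ on day $t+b$. Make its computation job due on the days $B(4t+ib)$ for $i=0,1,2,3$. Over all visits, these days form one class modulo $Bb$. The jobs due on a day $B\tau$ are those due in $\cM$ on a day $t'$ with $4t'\equiv\tau$ modulo all periods of $\cM$. So there are exactly $k+1\le w_0$ of them. We place visit $i$ in the interval
\[
\xi(x)+i\lambda(x'-x)+\{0,\dots,2w_0-1\},
\]
which consists of main hours. Every ascent is then at most $\lambda\delta+2w_0$.

Since $b$ is odd, the visits with $i=0$ are exactly those on days divisible by $4$. On such a day, of row $r=2t\bmod P$, use hour $\xi(x)+\lfloor r/M\rfloor$. These hours are distinct and unused. On an odd multiple of $B$, all hours are unused. On the remaining multiples of $B$ the row is odd, so all main hours of one parity are unused. In these last two cases each interval contains at least $w_0$ unused hours, and we choose distinct hours greedily.

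The number of hours still unused on a day now has period $L$. By saturation, its sum over $L$ days is the number of fillers. The fillers are free, so they can take these hours.
\end{proof}

Lemmas~\ref{lem:place}, \ref{lem:frame-sound}, and~\ref{lem:frame-complete} prove Theorem~\ref{thm:frame}.

\section{From Daily Scheduling to Pinwheel Scheduling and Covering}\label{sec:pinwheel}

In this section $\eps=1$ stands for Pinwheel Scheduling and $\eps=-1$ for Pinwheel Covering.

\begin{theorem}\label{thm:pinwheel}
Consider a saturated Daily Scheduling instance of width $w$ with jobs $(b_i,\delta_i)$, where $\delta_i\le w$. Let $T=w^2+1$, and let $\kappa\ge8w^2T+2$ be an integer. For either value of $\eps$, the instance is feasible if and only if the following pinwheel instance is feasible:
\begin{itemize}
\item $T-w$ \emph{clock jobs} of deadline $T$;
\item $(\kappa-1)w$ jobs of deadline $\kappa T$;
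\item one job of deadline $\kappa Tb_i+\eps\delta_i$ for each $i$.
\end{itemize}
\end{theorem}

\paragraph{Dilution.}
Multiply all periods by $\kappa$ and add $(\kappa-1)w$ rigid jobs of period $\kappa$. This \emph{diluted} instance is again saturated.

\begin{lemma}\label{lem:dilute}
The diluted instance is feasible if and only if the original one is.
\end{lemma}
\begin{proof}
Given a schedule of the original instance, run it on the multiples of $\kappa$ and fill the other days with the new jobs. Conversely, in a periodic schedule of the diluted instance, each new job occupies one pair $(a,y)$ of a residue $a\in\{0,\dots,\kappa-1\}$ and an hour $y$. Exactly $w$ pairs remain. Number them $0,\dots,w-1$ in lexicographic order. If an old job uses hour $y$ on day $a+\kappa t$, give it the number of $(a,y)$ as its hour on day $t$. No collisions arise. Each old job has a fixed $a$, so descents remain descents and ascents do not grow.
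\end{proof}

From now on $(b_i,\delta_i)$ denotes the jobs of the diluted instance. Its rigid jobs have rate at least $(\kappa-1)w/\kappa$, and its other jobs have rate at most $w/\kappa$. The pinwheel instance consists of the clock jobs and of one \emph{payload job} of deadline $Tb_i+\eps\delta_i$ for each $i$.

\subsection{Completeness}

\begin{lemma}\label{lem:pin-complete}
If the diluted instance is feasible, so is the pinwheel instance.
\end{lemma}
\begin{proof}
Map hour $y$ of day $t$ to slot $Tt+\eps y$, and give each of the other $T-w$ classes modulo $T$ to a clock job. By saturation every slot is used. A move from hour $y$ to hour $y'$ has gap $Tb_i+\eps(y'-y)$. Since $y'-y\le\delta_i$, this is at most the deadline if $\eps=1$ and at least the deadline if $\eps=-1$.
\end{proof}

\subsection{Soundness}

Fix a periodic feasible pinwheel schedule, and let $\dots<x_0<x_1<\cdots$ be the slots of the payload jobs. Because of the clock jobs, any $T$ consecutive slots contain at most $w$ of them if $\eps=1$, and at least $w$ if $\eps=-1$. In both cases the \emph{drift}
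\[
r_h=\eps(x_{h+w}-x_h-T)
\]
is a nonnegative integer for every $h$. Take a period $\Pi$ that contains $wD$ payload slots for an integer $D\ge1$, and put $R=\eps(\Pi-DT)$. The drifts in one period add up to $wR$. So $R\ge0$, and at most $wR$ indices per period have positive drift. We will show that $R=0$.

Call an index $h$ a \emph{barrier} if $|x_{h+\eps}-x_h|>w$. Let $\psi(j)$ be the least $c\in\{0,\dots,w-1\}$ such that $j+\eps c$ is a barrier, and let $\psi(j)=w$ if there is none. A \emph{move} of payload job $i$ is a pair $j<j'$ of indices of consecutive occurrences of $i$. For a move, define
\[
j''=j'-wb_i,\qquad a=\eps(j''-j),\qquad\gamma=a+\psi(j')-\psi(j).
\]
We call $\gamma$ the \emph{gain}. The move is \emph{calm} if $r_h=0$ whenever $j-2w\le h\le j'$.

\begin{lemma}\label{lem:gain}
Every move of job $i$ has $a\le\delta_i$ and $\gamma\le2w$. A calm move has $\gamma\le0$.
\end{lemma}
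\begin{proof}
The deadline gives $\eps(x_{j'}-x_j-Tb_i)\le\delta_i$. The quantity $\eps(x_{j'}-x_{j''}-Tb_i)$ is a sum of drifts, so it is nonnegative. Subtracting yields
\[
\eps(x_{j''}-x_j)\le\delta_i\le w .
\]
If $a>0$, it follows that $a\le\delta_i$ and that none of $j,j+\eps,\dots,j+\eps(a-1)$ is a barrier. So in all cases $a\le\delta_i$ and $a\le\psi(j)$. In particular $\gamma\le2w$.

Let the move be calm. If $a\le-w$, then clearly $\gamma\le0$. Otherwise $|j''-j|\le w$. Then $x_{h+wb_i}=x_h+Tb_i$ for all $h$ with $|h-j''|\le w$, because the drifts involved have indices between $j-2w$ and $j'$. Hence $\psi(j')=\psi(j'')$. Also $|x_{j+\eps w}-x_j|=T>w^2$, so $\psi(j)<w$. Thus $j+\eps\psi(j)=j''+\eps(\psi(j)-a)$ is a barrier. This gives $\psi(j'')\le\psi(j)-a$, that is, $\gamma\le0$.
\end{proof}

\begin{lemma}\label{lem:nodrift}
All drifts are zero, every payload job occurs, and every move has gain zero.
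\end{lemma}
\begin{proof}
Let job $i$ occur $n_i$ times per period, and put $G_i=\eps(D-n_ib_i)$. Since $\sum_in_i=wD$ and $\sum_i1/b_i=w$,
\begin{equation}\label{eq:balance}
\sum_iG_i/b_i=0 .
\end{equation}
We claim that
\begin{equation}\label{eq:bounds}
G_i\le8w^2R\quad\text{for every job},\qquad G_i\le-R/T\quad\text{for every rigid job}.
\end{equation}
If $n_i=0$, then $\eps=-1$ and $G_i=-D<-R/T$, so both bounds hold. Let $n_i>0$. The values of $\psi$ telescope, so the gains of job $i$ in one period add up to $wG_i$. An index $h$ lies in $\{j-2w,\dots,j'\}$ for at most $2w+2\le4w$ moves of job $i$: at most $2w+1$ with $h\le j\le h+2w$, and one with $j<h\le j'$. So at most $4w\cdot wR$ of its moves per period are not calm. Lemma~\ref{lem:gain} gives $wG_i\le8w^3R$, which is the first bound. For a rigid job, summing the gaps over a period gives $\eps(\Pi-n_iTb_i)\le0$. This says $TG_i+R\le0$, which is the second bound.

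By~\eqref{eq:balance} and~\eqref{eq:bounds},
\[
0\ \le\ 8w^2R\cdot\frac w\kappa-\frac RT\cdot\frac{(\kappa-1)w}\kappa\ =\ \frac{Rw}{\kappa T}\bigl(8w^2T-\kappa+1\bigr).
\]
The last factor is negative, so $R=0$ and all drifts vanish. Now every $G_i\le0$, and~\eqref{eq:balance} gives $G_i=0$. In particular $n_i>0$. All moves are calm, so the gains of job $i$ are nonpositive. They add up to zero, so each is zero.
\end{proof}

\begin{lemma}\label{lem:pin-sound}
If the pinwheel instance is feasible, so is the diluted instance.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:nodrift}, $x_{h+w}=x_h+T$ for all $h$. Since $T>w^2$, barriers exist, and they repeat with period $w$. Shift the indices so that $\eps(w-1)$ is a barrier. Regard the index $wt+\eps y$, where $0\le y<w$, as hour $y$ of day $t$. The last hour of every day is a barrier, so any index $h$ lies on the same day as $h+\eps\psi(h)$.

Consider a move of job $i$. We have $\psi(j')=\psi(j'')$ and $\gamma=0$, so $j''+\eps\psi(j'')=j+\eps\psi(j)$. Hence $j''$ and $j$ lie on the same day. The index $j'$ has the same hour as $j''$ and lies exactly $b_i$ days later. So job $i$ has period exactly $b_i$, and its ascent in this move is $a\le\delta_i$.
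\end{proof}

Lemmas~\ref{lem:dilute}, \ref{lem:pin-complete}, and~\ref{lem:pin-sound} prove Theorem~\ref{thm:pinwheel}.

\section{The main theorems and their consequences}\label{sec:main}

Fix a template. Theorem~\ref{thm:calendar} provides $u$ and $w_0$, Theorem~\ref{thm:frame} provides $w,B,\lambda,K$, and Theorem~\ref{thm:pinwheel} provides $T$ and $\kappa$. Put
\[
\alpha=3B\kappa T,\qquad\beta_j=\eps\bigl((40+2j)\lambda+2w_0\bigr).
\]
By these three theorems, a $(u,K)$-admissible pair $(m,E)$ has a run exactly when the following pinwheel instance $\mathcal P(m,E)$ is feasible. It consists of
\begin{enumerate}[label=(\arabic*)]
\item a fixed list, which comes from the clock, the dilution, the frame, the tokens, and lane $0$;
\item $\mu m+u$ jobs of deadline $\alpha(\mu m+u)+\beta_1$;
\item for each $e\in E$, $(\mu e+u)/N$ jobs of deadline $\alpha(\mu e+u)+\beta_2$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
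Proposition~\ref{prop:space} gives the upper bound. For the lower bound, use the template $\mathcal T_1$ and Theorem~\ref{thm:sat}(a). As $\max E<m$, the instance $\mathcal P(m,E)$ has $\Theta(m)$ jobs, and all its deadlines are $O(m)$. It can be written in unary in time polynomial in $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
A compact instance expands to an explicit list of at most exponential length, so Proposition~\ref{prop:space} gives membership in $\EXPSPACE$. For the lower bound, use $\mathcal T_2$ and Theorem~\ref{thm:sat}(b). Here $E=\{e\}$ is fixed, so parts (1) and (3) of $\mathcal P(m,E)$ form a fixed list $I$. Take $\beta=\beta_1$ and $p=\mu m+u$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:few}]
The space hierarchy theorem gives $\PSPACE\ne\EXPSPACE$, which proves the first claim. The instances of Theorem~\ref{thm:compact} have at most $|I|+1$ distinct deadlines, and their unary length is $O(p^2)$. A polynomial algorithm for them would decide an $\EXPSPACE$-complete problem in exponential time. The same argument applies to nondeterministic algorithms.
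\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:near}]
For $\eps=1$, the instance in Theorem~\ref{thm:pinwheel} satisfies
\[
1-\rho=\sum_i\frac{\delta_i}{\kappa Tb_i(\kappa Tb_i+\delta_i)}\le\frac{w^2}{\kappa^2T^2},
\]
where the sum is over the jobs before dilution. It is positive because $\cU(m,E)$ has jobs that are not rigid. It is below $\eta$ if the constant $\kappa$ is large enough.
\end{proof}

\paragraph{Bamboo Garden Trimming.}
In this optimization problem~\cite{bamboo17}, jobs have rational growth rates. The goal is to minimize the \emph{height}, the supremum of the products of the rate of a job and a gap between its visits.

\begin{corollary}
With $c$ as in Theorem~\ref{thm:main}, it is $\PSPACE$-hard to distinguish instances of Bamboo Garden Trimming with $n$ jobs and optimal height at most $1$ from those with optimal height at least $1+1/(cn)$.
\end{corollary}
\begin{proof}
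Give job $i$ of a scheduling instance from Theorem~\ref{thm:main} the growth rate $1/d_i$. A feasible schedule has height at most $1$. If the instance is infeasible, then in every schedule some job $i$ waits at least $d_i+1$ slots, so the height is at least $1+1/d_i\ge1+1/(cn)$.
\end{proof}

We have not determined the least number of distinct deadlines for which Theorem~\ref{thm:compact} holds. For scheduling, it is at least three by~\cite{holte92}.

\appendix
\section{Notation and parameters}\label{app:notation}

Each line of the table depends only on the lines above it. Only the last line depends on the input of the reduction.

\begin{center}\small
\begin{tabularx}{\linewidth}{@{}lXl@{}}
\toprule
Symbol & Meaning & Section\\
\midrule
$F,\ \Lambda_0,\Lambda_1,\Lambda_2$ & formula and links of the template & \ref{sec:sat}\\
$k,\ w_0$ & number of tokens, width of the calendar & \ref{sec:calendar}\\
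$u,\ \mu,\ M$ & $3u$ rows separate a send from its receive; $\mu=u^2-1$; calendar period $M=3\mu$ & \ref{sec:calendar}\\
$P,\ \lambda,\ \xi,\ w$ & number of rows, scale of ascents, map of hours, width without breaks & \ref{sec:frame}\\
$\pi_\ell,\ \sigma,\ B,\ L$ & label primes, prime separating the tests, scale of periods, filler period & \ref{sec:frame}\\
$K$ & modulus in the definition of admissibility & \ref{sec:frame}\\
$T,\ \kappa$ & day length and dilution factor & \ref{sec:pinwheel}\\
$m,\ E,\ N$ & long delay, set of further delays, $N=|E|$ & \ref{sec:sat}\\
\bottomrule
\end{tabularx}
\end{center}

\end{document}
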